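\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}

\title{Finiteness properties of the Andrews--Curtis groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $AC_n$ be the group generated by the Andrews--Curtis moves in rank $n\geq 2$. We show that $AC_n$ is of type $\tF_{n-1}$ but not of type $\FP_n$, and we give an explicit finite presentation when $n\geq 3$. This answers a question of Swan and Lisitsa, which Roman'kov had settled for $n=2$.
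\end{abstract}

\section{Introduction}

An \textit{Andrews--Curtis move} on an $n$-tuple $(u_1,\dots,u_n)$ of elements of a group $G$ replaces one entry $u_i$ by its inverse, by a conjugate, or by its product with $u_j^{\pm1}$ for some $j\neq i$. These moves generate a group $FAC_n(G)$ of permutations of $G^n$. The induced permutation group on the tuples that normally generate $G$, when there are any, is the \textit{Andrews--Curtis group} $AC_n(G)$. The classical case is $AC_n=AC_n(F_n)$, where $F_n$ is the free group of rank $n$. The Andrews--Curtis conjecture \cite{AC} asserts that $AC_n$ is transitive.

Swan and Lisitsa asked whether $AC_n$ is finitely presented (see \cite{K}, Problem 18.89). Roman'kov proved in \cite{R} that $AC_2$ is not, using work of Krsti\'c and McCool on $GL_2(\Z[t,t^{-1}])$ (see \cite{KM1}). The case $n\geq 3$ is listed as open in \cite{R}, and again by Gilman and Myasnikov in \cite{GM}. We settle it here, and we determine all the higher finiteness properties of $AC_n$ as well.

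Recall that a group is of \textit{type $\tF_m$} if it has a classifying space with finite $m$-skeleton, and of \textit{type $\FP_m$} if the trivial module $\Z$ has a projective resolution that is finitely generated up to degree $m$. Type $\tF_m$ implies type $\FP_m$, and type $\tF_2$ means finitely presented.

\begin{definition}
Let $\pi: G*F_n\to G$ be the retraction that kills $F_n$. We write $\Phi_n(G)$ for the group of automorphisms $\varphi$ of $G*F_n$ that fix $G$ pointwise and satisfy $\pi\varphi=\pi$.
\end{definition}

Equivalently, $\Phi_n(G)$ is the automorphism group of the free $G$-group of rank $n$. Krsti\'c and McCool showed in \cite{KM2} that $\Phi_2(\Z)$ is not finitely presented. We prove:

\begin{theorem}\label{main}
Let $n\geq 2$, and let $G$ be a non-trivial group of type $\tF_{n-1}$. Then $\Phi_n(G)$ is of type $\tF_{n-1}$. If $G$ has infinitely many conjugacy classes, then $\Phi_n(G)$ is not of type $\FP_n$.
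\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq2$, and let $G$ be a non-elementary torsion-free hyperbolic group. Then $FAC_n(G)$, and $AC_n(G)$ whenever it is defined, are of type $\tF_{n-1}$ but not of type $\FP_n$. In particular, $AC_n$ is finitely presented if and only if $n\geq 3$.
\end{corollary}

A presentation for $n\geq3$ is given in Theorem \ref{detailed}.

The group $\Phi_n(G)$ acts on a contractible complex of based graphs, the spine of the outer space of $G*F_n$. This action is not cocompact in general, because a circle that avoids the base point can have any image under $\pi$. We show that the subcomplex of graphs with no such circle is $(n-2)$-connected, and that its homology in degree $n-1$ is not a finitely generated module. One step is a variant of the Degree Theorem of Hatcher and Vogtmann \cite{HV}, and our proof of that step is close in spirit to the combinatorial proof by McEwen and Zaremsky \cite{MZ}.

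\section{Preliminaries}

We attribute to a poset $P$ the topological properties of its geometric realization $|P|$. Every space is $(-2)$-connected, and $(-1)$-connected means non-empty. The join of an $(a-2)$-connected complex and a $(b-2)$-connected complex is $(a+b-2)$-connected. We use two results of Quillen \cite{Q}. An order-preserving map $f:P\to P$ with $f\leq \mathrm{id}$ or $f\geq\mathrm{id}$ is a homotopy equivalence onto its image. An order-preserving map $f:P\to P'$ is a homotopy equivalence if $f^{-1}(P'_{\leq p})$ is contractible for all $p\in P'$.

From now on, $n\geq 2$ and $G$ is non-trivial and finitely generated. We fix a basis $x_1,\dots,x_n$ of $F_n$, and we put $A=G*F_n$, $N=\ker\pi$ and $\Phi=\Phi_n(G)$.

\medskip

Consider the minimal simplicial $A$-trees, without inversions and with trivial edge stabilizers, in which some vertex $v_0$ has stabilizer $G$, and every vertex outside the orbit of $v_0$ has trivial stabilizer and valence at least $3$. Let $S$ be the set of their equivariant isomorphism classes. We refer to an element of $S$ by its quotient graph $\Gamma$, the marking being understood. This is a finite graph of rank $n$, based at the image $*$ of $v_0$. We order $S$ by $\Gamma\geq\Gamma/J$ for every forest $J\subset\Gamma$. Then $|S|$ is the spine of a deformation space, and it is contractible (see \cite{GL}, Theorem 6.1 and Section 7). Every automorphism of $A$ that fixes $G$ acts on $S$.

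We identify the orbit of $v_0$ with $N$, so that $N$ acts on it by left multiplication and $G$ by conjugation. Distinct edges of a tree in $S$ define distinct partitions of $N$ into two parts. These partitions determine the tree, and the order on $S$ is inclusion of the sets of partitions. We may therefore speak of the same edge in different graphs.

The space $|S|$ is a cube complex, with one cube $(\Gamma,J)$ for each $\Gamma\in S$ and each forest $J\subset\Gamma$, viewed as a set of edges. A point of this cube is a metric on $\Gamma$ in which the edges of $J$ have lengths in $[0,1]$ and the other edges have length $1$. The faces of codimension one are $(\Gamma,J-f)$ and $(\Gamma/f,J/f)$ for $f\in J$. We say that they are obtained by \textit{removing} and by \textit{collapsing} $f$.

\medskip

We shall also need a coarser poset, analogous to the posets of bipartite trees used in \cite{MM}. A \textit{hypertree} is an $A$-invariant family $K$ of subsets of $N$, called \textit{blocks}, such that each block has at least two elements, the incidence graph between points and blocks is a tree, and $A$ acts freely on the edges of that tree. Let $Q$ be the set of hypertrees, with $K\leq K'$ if every block of $K$ lies in a block of $K'$.

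By Bass--Serre theory, there are finitely many orbits of blocks in $K$, and the stabilizer of a block is a free group of finite rank $r$, which acts freely on the block with a finite number $h$ of orbits. The block is finite if and only if $r=0$. Summing over the orbits of blocks, we have $\sum(r+h-1)=n$, and each term is positive. We set
$$d(K)=2n-\sum h=\sum(2r+h-2),$$
$$\rho(K)=\sum_{r>0}(2r-1),\qquad t(K)=\sum_{r=0}(h-1).$$

Let $\mathcal B(K)$ be the set of blocks of $K$ that contain $1$. It is a free $G$-set with $\sum h$ orbits. The hypertrees $K'\geq K$ correspond to the $G$-invariant partitions of $\mathcal B(K)$ whose parts are permuted freely by $G$: one merges the blocks in each part, and extends equivariantly. Let $\Delta(K,K')$ be the bipartite graph whose vertices are the $A$-orbits of blocks of $K$ and the $G$-orbits of parts, and whose edges are the elements of $\mathcal B(K)/G$.

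\begin{lemma}\label{mono}
Let $K<K'$. Then $d(K)<d(K')$ and $\rho(K)\leq\rho(K')$. We have $\rho(K)=\rho(K')$ if and only if each component of $\Delta(K,K')$ is a tree containing at most one orbit of infinite blocks. In that case $t(K')\leq t(K)$, with equality if and only if every infinite block of $K$ is a block of $K'$.
\end{lemma}

\begin{proof}
Merging blocks decreases $\sum h$. The orbits of blocks of $K'$ correspond to the components of $\Delta(K,K')$. For such an orbit, $r$ is the first Betti number of the component plus the sum of the values of $r$ over the orbits of $K$ in it. Similarly, $r+h-1$ is the sum of the values of $r+h-1$. All the assertions follow.
\end{proof}

Let $\Gamma\in S$, with tree $T$. The boundaries of the components of $T\setminus N$ form a hypertree $\kappa(\Gamma)$, whose orbits of blocks correspond to the components of $\Gamma\setminus\{*\}$. The map $\kappa:S\to Q$ is order-preserving and $\Phi$-equivariant. Put $S_K=\kappa^{-1}(K)$. This is a product with one factor for each orbit of blocks. The factor is a point if $(r,h)=(0,2)$. Otherwise it is the poset of marked graphs of rank $r$ with $h\geq1$ labelled leaves and no vertices of valence $2$, ordered by collapse of forests of internal edges. That poset is contractible by a theorem of Hatcher (see \cite{H}, and also \cite{CHKV}). Hence $S_K$ is contractible.

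A \textit{leg} of $\Gamma$ is an edge that joins $*$ to another vertex.

\begin{lemma}\label{pairs}
Every element of $\kappa^{-1}(Q_{\leq K})$ can be written uniquely as $\Gamma/I$, where $\Gamma\in S_K$ and $I$ is a set of legs that forms a forest. We have $\Gamma/I\geq\Gamma'/I'$ if and only if $\Gamma\geq\Gamma'$ and $I\subset I'$. For every subposet $Q'\subset Q$, the map $\kappa:\kappa^{-1}(Q')\to Q'$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $T$ be a tree in $S$ whose hypertree lies below $K$. Then $K$ determines a partition of the edges of $T$ at $v_0$. Folding together, equivariantly, short initial segments of the edges in each part with more than one element gives $\Gamma$, and $I$ is the set of new edges. The partitions of $N$ defined by $\Gamma$ are those defined by $T$ together with those defined by the incidence tree of $K$. This gives uniqueness and the description of the order. If $K\in Q'$, the map $\Gamma/I\mapsto\Gamma$ is a homotopy equivalence from $\kappa^{-1}(Q'_{\leq K})$ to $S_K$, and the last assertion follows.
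\end{proof}

We end with a lemma on finite trees. Let $\Lambda$ be a finite coloured set. A \textit{split} is a partition of $\Lambda$ into two sides, each containing at least two colours. Two splits are \textit{compatible} if a side of one is contained in a side of the other. Let $\Sigma(\Lambda)$ be the complex whose simplices are the sets of pairwise compatible splits. Its simplices correspond to the trees with leaf set $\Lambda$, without vertices of valence $2$, all of whose internal edges define splits.

\begin{lemma}\label{splits}
Let $s=|\Lambda|\geq3$. If no colour is used more than $s-2$ times, then $\Sigma(\Lambda)$ is $(s-5)$-connected.
\end{lemma}

\begin{proof}
There is nothing to prove for $s=3$, and for $s=4$ a split exists. We use induction for $s\geq5$. Choose an element $x$ of a most frequent colour. Every other colour is used at most $s-3$ times. Call a split \textit{exceptional} if one side is $\{x\}\cup B$ with $B$ monochromatic, and let $\Sigma'$ be the subcomplex spanned by the other splits.

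Forgetting $x$ gives a simplicial map $\Sigma'\to\Sigma(\Lambda-x)$. The preimage of an interior point of a simplex is the tree formed by the internal edges of that simplex, since $x$ may be attached at any of its vertices or along any of its edges. So this map is a homotopy equivalence. If $y$ and $x$ have different colours, then $\{x,y\}$ is a side of an exceptional split, and the link of that split in $\Sigma'$ maps isomorphically onto $\Sigma(\Lambda-x)$. Adding this one vertex to $\Sigma'$ therefore gives a contractible complex.

We add the remaining exceptional splits in order of increasing $|B|$. Two of them are compatible only if their sets $B$ are nested. Fix $B$, choose $b\in B$, and let $C$ be the other side of the split. The earlier splits compatible with it are of two kinds: those with a side $\{x\}\cup B'$, where $\emptyset\neq B'\subsetneq B$, and the non-exceptional ones with a side properly contained in $C$. The new vertex is thus attached along the join of a sphere of dimension $|B|-2$ and $\Sigma(C\cup\{b\})$.

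At least three elements of $\Lambda$ differ in colour from $b$, so at least two elements of $C$ do. Any other colour is avoided by $b$ and by some element of $C$. By induction, $\Sigma(C\cup\{b\})$ is $(s-|B|-5)$-connected. The join is then $(s-6)$-connected, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}

We regard $\Aut(F_n)$ as a subgroup of $\Phi$, and we write $\nu$ for the Nielsen automorphism $x_1\mapsto x_1x_2$. For $g\in G$, let $\delta_i(g)\in\Phi$ send $x_i$ to $g^{-1}x_ig$ and fix the other $x_j$. These automorphisms generate a copy of $G^n$. The following statement contains Theorem \ref{main}.

\begin{theorem}\label{detailed}
Let $n\geq2$, and let $G$ be a non-trivial finitely generated group.
\begin{enumerate}
\item[(i)] The group $\Phi$ is generated by $\Aut(F_n)$ and $G^n$. If $n\geq3$, it is the quotient of $\Aut(F_n)*G^n$ by the relations
\begin{center}
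$w\,\delta_i(g)\,w^{-1}=\delta_j(g)$ for each signed permutation $w$ with $w(x_i)=x_j^{\pm1}$,\\[1mm]
$[\nu,\delta_1(g)\delta_2(g)]=1$, \qquad $[\nu,\delta_i(g)]=1$ for $i\geq3$,
\end{center}
where $g$ runs over a generating set of $G$.
\item[(ii)] If $G$ is of type $\tF_{n-1}$, then so is $\Phi$.
\item[(iii)] If $G$ is of type $\tF_{n-1}$ and has infinitely many conjugacy classes, then $\Phi$ is not of type $\FP_n$.
\end{enumerate}
\end{theorem}

Let $X\subset Q$ be the poset of hypertrees whose blocks are all finite, and let $Y=\kappa^{-1}(X)$. Thus $\Gamma\in Y$ if and only if every circle in $\Gamma$ passes through $*$. Since $0\leq d\leq n-1$ on $X$, the dimension of $X$ is at most $n-1$. Our first goal is to show that $X$ is $(n-2)$-connected.

\medskip

Call a component of $\Gamma\setminus\{*\}$ \textit{cyclic} if it is not simply connected. Its \textit{core} is the smallest connected subgraph carrying its fundamental group. An edge of a cyclic component is \textit{hanging} if it is neither a leg nor an edge of the core. Collapses inside $S_K$ do not change whether a surviving edge is hanging.

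For $K\in Q$, let $P_K$ be the set of those $\Gamma/I$, in the notation of Lemma \ref{pairs}, for which $\Gamma$ has no hanging edge. Let $L_K\subset P_K$ be the subset where $I\neq\emptyset$. Both sets are closed under collapses, so they define cubical subcomplexes of $|S|$. The map $\Gamma/I\mapsto\Gamma$ on $P_K$, and the map on $S_K$ that collapses all hanging edges, are homotopy equivalences onto the same image. Hence $P_K$ is contractible.

\begin{proposition}\label{degree}
The complex $|P_K|$ is obtained from $|L_K|$ in finitely many steps, each of which either is a homotopy equivalence or attaches cones along $(d(K)-2)$-connected subcomplexes. In particular, $L_K$ is $(d(K)-2)$-connected.
\end{proposition}

\begin{proof}
Fix a total order on the set of all edges of graphs in $S$. The cubes of $|P_K|$ that are not in $|L_K|$ are the $(\Gamma,J)$ such that $\Gamma\in S_K$ has no hanging edge. Given such a cube, we construct trees $\{*\}=R_0\subset R_1\subset\cdots$ with edges in $J$. Stage $k$ of the construction is as follows.

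If $R_k$ contains every vertex of $\Gamma$, we stop and call the cube \textit{complete}. Otherwise, let $E_k$ be the set of edges of $\Gamma$ with exactly one endpoint in $R_k$. The vertices outside $R_k$ and the edges of $J$ between them form a forest, whose components we call \textit{clusters}. Partition $E_k$ into \textit{classes} according to the cluster that contains the outer endpoint. Each class has at most one edge in $J$, because $J$ is a forest. A class is \textit{rooted} if it has an edge in $J$ other than its first edge.

If some class is not rooted, we stop and call the cube \textit{incomplete}. Its \textit{pivot} is the first edge that lies in an unrooted class. If every class is rooted, the outer endpoints of each class span a subtree of their cluster, which we call a \textit{hub}. We let $R_{k+1}$ be the union of $R_k$, the hubs and $E_k\cap J$, and we go on to the next stage.

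Let $a_k$ be the valence of the base point in $\Gamma/R_k$, let $b_k$ be the number of classes, and let $c_k$ be the number of unrooted classes. At the last stage of a complete cube we put $b_k=c_k=0$. The \textit{level} of the cube is the sequence $(a_0,b_0,c_0,a_1,b_1,c_1,\dots)$. There are finitely many levels, and none is a proper initial segment of another. We order them lexicographically.

We claim that passing to a face outside $|L_K|$ does not decrease the level. Let $f\in J$. One of the three cases below holds for some $k$. In each case, at every stage before $k$, the edge $f$ lies in a cluster but not in a hub. So removing or collapsing $f$ does not affect the entries of the level that precede $a_k$.
\begin{enumerate}
\item[(a)] The edge $f$ lies in a hub of stage $k$. Removing $f$ preserves $a_k$ and increases $b_k$. Collapsing $f$ changes nothing.
\item[(b)] The edge $f$ lies in $E_k$. Collapsing $f$ gives a cube of $|L_K|$ if $k=0$, and increases $a_k$ otherwise. Removing $f$ preserves $a_k$ and $b_k$. It increases $c_k$ if the class of $f$ was rooted, and otherwise changes nothing.
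\item[(c)] The last stage is $k$, and $f$ has no endpoint in $R_k$. Collapsing $f$ changes nothing. Removing $f$ preserves $a_k$, and either increases $b_k$ or changes nothing.
\end{enumerate}
Here ``changes nothing'' means that the level, the sets $E_l$, their classes, and the sets of rooted classes are all preserved. This proves the claim. We may therefore add the cubes to $|L_K|$ one level at a time, in decreasing order.

Consider a level that consists of incomplete cubes, with last stage $k$. By (a)--(c), a face at the same level has the same pivot. Suppose that the pivot $e$ of $(\Gamma,J)$ is not in $J$. Then its class has no edge in $J$, so $J\cup e$ is a forest. At each stage $l<k$, adding $e$ only attaches to a cluster a tree that contains no endpoint of $E_l$. Hence $(\Gamma,J\cup e)$ has the same level and the same pivot. The cubes of this level thus come in pairs $(\Gamma,J)$, $(\Gamma,J\cup e)$. If we add the pairs in order of increasing dimension, each addition is an elementary expansion. This step is a homotopy equivalence.

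Now consider a level that consists of complete cubes. By (a)--(c), the faces at the same level are those obtained by collapsing edges of hubs. So each cube has a unique face $(\Gamma_0,J_0)$ at this level in which every hub is a single vertex. Every vertex $v\neq *$ of $\Gamma_0$ is a hub, of some stage $k$. Let $\Lambda_v$ be the set of half-edges at $v$, and let $B_v\subset\Lambda_v$ consist of those in $E_k$. Give $\Lambda_v\setminus B_v$ a single colour. If $k=0$ and $v$ lies in a cyclic component, give $B_v$ a second colour. Otherwise give each element of $B_v$ a new colour of its own.

The cubes of this level that contain $(\Gamma_0,J_0)$ are obtained by replacing each $v$ by a tree, and adding the edges of these trees to $J_0$. There are two conditions: every new edge must have elements of $B_v$ on both sides, and no new edge may be hanging. A new edge is hanging exactly when it lies in a cyclic component and has only legs on one side. So the admissible trees at $v$ are the simplices of $\Sigma(\Lambda_v)$, including the empty simplex. The union of these cubes is a cone, attached along the join
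\begin{equation}\label{join}
\partial[0,1]^{J_0}\ *\ \mathop{\ast}_{v\neq *}\Sigma(\Lambda_v).
\end{equation}

We have $|B_v|\geq2$, because the class of $v$ is rooted. If $v$ lies in a cyclic component, it lies in the core, so at least two half-edges at $v$ do not belong to legs. Thus Lemma \ref{splits} applies to each $\Lambda_v$. The forest $J_0$ has one edge for each $v\neq*$, and an Euler characteristic count gives
$$|J_0|+\sum_{v\neq *}(|\Lambda_v|-3)=\sum_{v\neq *}(|\Lambda_v|-2)=d(K).$$
Hence \eqref{join} is $(d(K)-2)$-connected. Finally, the pair $(|P_K|,|L_K|)$ is $(d(K)-1)$-connected and $P_K$ is contractible, which gives the last assertion.
\end{proof}

\begin{proposition}\label{conn}
The poset $X$ is $(n-2)$-connected.
\end{proposition}

\begin{proof}
We use Morse theory in the sense of \cite{BB}. The poset $Q$ is contractible by Lemma \ref{pairs}, and $X$ is the subposet where $\rho=0$. We add the other elements in increasing lexicographic order of $(\rho,t,d)$. This function takes finitely many values, and it takes distinct values on comparable elements. By Lemma \ref{mono}, an element $K$ is attached along the join of the posets
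\begin{align*}
Q^-&=\{K'<K\mid \rho(K')<\rho(K),\text{ or }\rho(K')=\rho(K)\text{ and }t(K')=t(K)\},\\
Q^+&=\{K'>K\mid \rho(K')=\rho(K)\text{ and }t(K')<t(K)\}.
\end{align*}
It is enough to show that this join is $(n-2)$-connected.

By Lemma \ref{pairs}, $Q^-$ is homotopy equivalent to $\kappa^{-1}(Q^-)$. Passing from $\Gamma\in S_K$ to $\Gamma/I$ deletes the outer endpoints of $I$ from $\Gamma\setminus\{*\}$. This decreases $\rho$ exactly when one of them lies in a core. If none does, it increases $t$ exactly when one of them lies in a cyclic component. So $\Gamma/I$ belongs to $\kappa^{-1}(Q^-)$ if and only if either $I$ contains a leg that ends on a core, or $I$ is non-empty and contains no leg of a cyclic component.

We apply two maps to this poset. The first deletes from $I$ the legs that end in a cyclic component but outside its core. It is order-preserving, because a leg that ends on a core still does so after a collapse inside $S_K$, and it is at least the identity. The second, defined on the image of the first, collapses all the hanging edges of $\Gamma$. It is order-preserving and at most the identity, and its image is $L_K$. By Proposition \ref{degree}, $Q^-$ is $(d(K)-2)$-connected.

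An element $K'$ of $Q^+$ is a partition of $\mathcal B(K)$ such that each component of $\Delta(K,K')$ is a tree containing at most one orbit of infinite blocks, and such that some infinite block is not alone in its part. Break into singletons all the parts that contain no infinite block. This defines an order-preserving map on $Q^+$ that is at most the identity.

For a partition in the image, every part with more than one element contains exactly one infinite block. Moreover, each $A$-orbit of finite blocks has at most one $G$-orbit in such parts, since otherwise $\Delta(K,K')$ would contain a circle or a path between two orbits of infinite blocks. Such a partition is therefore specified as follows. For each orbit of finite blocks, either do nothing, or select one of its $G$-orbits in $\mathcal B(K)$ and merge a fixed representative with an arbitrary infinite block of $\mathcal B(K)$. The choices are independent, except that at least one merger must be made. Let $m$ be the number of orbits of finite blocks of $K$. As $K\notin X$, the image is the face poset of a join of $m$ non-empty discrete sets. Hence $Q^+$ is $(m-2)$-connected.

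The proposition follows, because
$$d(K)+m=\sum_{r>0}(2r+h-2)+\sum_{r=0}(h-1)\geq\sum(r+h-1)=n.$$
\end{proof}

We turn to the action of $\Phi$ on $X$. For a partition $\mathcal P$ of $\{x_1,\dots,x_n\}$, let $K_{\mathcal P}\in X$ be the hypertree whose blocks are the translates of the sets $\{1\}\cup p$, for $p\in\mathcal P$. We write $K_0$ for the one given by the partition into singletons. Let $X_0$ consist of those $K\in X$ each of whose blocks lies in an $A$-translate of the subset $F_n\subset N$. If $K\in X_0$ and $K'\leq K$, then $K'\in X_0$. Note that two distinct translates of $F_n$ share at most one point.

Given $K\in X$, choose in each orbit a block that contains $1$. By Bass--Serre theory, the $n$ non-trivial elements of these blocks freely generate a complement to the free factor $G$ of $A$. Hence $K=\varphi K_{\mathcal P}$ for some $\varphi\in\Phi$ and some $\mathcal P$. If $K\in X_0$, the blocks can be chosen inside $F_n$, and then $\varphi\in\Aut(F_n)$.

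Consequently, for $K\in X_0$, the subgroups generated by the individual blocks that contain $1$ and lie in $F_n$ are the factors of a decomposition $F_n=H_1*\cdots*H_m$. Let $D_K\cong G^m$ be the subgroup of $\Phi$ that conjugates each $H_i$ by an element of $G$. An element of $D_K$ agrees on each block of $K$ with an element of $A$, so it fixes every $K'\leq K$. Also, the decomposition given by $K'\leq K$ refines the one given by $K$.

\begin{lemma}\label{action}
If $K$ and $\varphi K$ both lie in $X_0$, then $\varphi\in\Aut(F_n)D_K$. The action of $\Phi$ on $|X|$ has finitely many orbits of simplices, and the stabilizer of each simplex has a subgroup of finite index isomorphic to $G^m$ for some $m\leq n$.
\end{lemma}

\begin{proof}
We may assume that $K=K_{\mathcal P}$. The translates of $F_n$ that contain $1$ are the subgroups $g^{-1}F_ng$ with $g\in G$. So for each $p\in\mathcal P$ there is $g_p\in G$ with $\varphi(p)\subset g_p^{-1}F_ng_p$. Let $\delta\in D_K$ send $x\in p$ to $g_p^{-1}xg_p$. Then $\varphi\delta^{-1}$ maps $F_n$ into itself. It also induces an automorphism of $A/\langle\langle G\rangle\rangle=F_n$, so it lies in $\Aut(F_n)$.

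The stabilizer of $K$ in $\Aut(F_n)$ is finite, since it permutes the union of the blocks in $F_n$ that contain $1$, and this is a finite generating set of $F_n$. Thus $D_K$ has finite index in the stabilizer of any simplex whose largest vertex is $K$. Finally, only finitely many hypertrees lie below $K_{\mathcal P}$, because each is determined by its blocks inside the finite sets $\{1\}\cup p$.
\end{proof}

For $c\in A$, let $S^c$ be the set of those $\Gamma\in S$ in which no embedded circle avoiding $*$ represents the conjugacy class of $c^{\pm1}$. It is closed under collapses, and it contains $Y$.

\begin{proposition}\label{nonzero}
The map $H_n(S,Y)\to H_n(S,S^{x_1})$ is non-zero.
\end{proposition}

\begin{proof}
Let $U=|S|\setminus|S^{x_1}|$. This is the open set of metric graphs in which $x_1$ is represented by an embedded circle that avoids $*$.

Consider a point of $|S|$, with underlying graph $\Gamma$ and edge lengths $\ell(e)$. The $x_i$ form a basis of $H_1(\Gamma;\Z)$, and we define an inner product on $1$-cycles by $\langle\sum a_ee,\sum b_ee\rangle=\sum a_eb_e\ell(e)$. Let $\tau_1$ be the distance, in the tree, from $v_0$ to the axis of $x_1$, and let
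$$\tau_i=\langle x_i,x_1\rangle/\langle x_1,x_1\rangle\qquad(2\leq i\leq n).$$
The map $\tau=(\tau_1,\dots,\tau_n):|S|\to\R^n$ is continuous, since it is continuous on each cube. Put $o=(\frac12,0,\dots,0)$ and $Z=U\cap\tau^{-1}(o)$.

We first show that $Z$ is closed in $|S|$. A \textit{chord} of an embedded circle $C$ is an embedded arc that meets $C$ exactly in its two distinct endpoints. At a point of $Z$, the ratio $\langle\gamma,x_1\rangle/\langle x_1,x_1\rangle$ is an integer for every integral cycle $\gamma$. Therefore the circle $C$ representing $x_1$ has no chord, since a chord and an arc of $C$ would form a cycle with non-integral ratio.

Let $p$ be a limit of points of $Z$ that lie in one cube. We may assume that these points have the same underlying graph. Collapsing a forest sends a chordless circle to a chordless embedded circle, so $x_1$ is represented at $p$ by such a circle $C$. Since $\tau_1(p)=\frac12$, the path from $v_0$ to the axis of $x_1$ uses only edges of length less than $1$, and these project into a forest. The path thus projects to an embedded arc from $*$ to a point of $C$ other than $*$, and its last edge is not in $C$. If $*$ were on $C$, this arc would contain a chord. So $p\in U$, and $Z$ is closed.

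By excision, we obtain a homomorphism
$$\omega:H_n(S,S^{x_1})\to H_n(|S|,|S|\setminus Z)\cong H_n(U,U\setminus Z)\xrightarrow{\ \tau_*\ }H_n(\R^n,\R^n\setminus\{o\})=\Z.$$
It remains to find a class in $H_n(S,Y)$ on which $\omega$ does not vanish.

Let $\Gamma_0$ have a single vertex $v\neq*$, a loop $e_0$ at $v$, and legs $e_1,\dots,e_n$ oriented from $*$ to $v$. We mark it by $x_1=e_1e_0\bar e_1$ and $x_i=e_1\bar e_i$ for $i\geq2$. Put $K=\kappa(\Gamma_0)$. Then $d(K)=n$ and $L_K\subset Y$. A point of $|P_K|\setminus|L_K|$ is a circle with $n$ legs. If it lies in $Z$, all the legs end at one vertex, because there is no chord. The marking is then given by $x_i=e_1e_0^{k_i}\bar e_i$ for $i\geq2$, and $k_i=\tau_i=0$. Hence $Z\cap|P_K|$ is a single point $p_0$, the midpoint of the cube $(\Gamma_0,\{e_1\})$.

Carry out the proof of Proposition \ref{degree} with an order in which $e_1$ is not the first leg. Then $(\Gamma_0,\{e_1\})$ is complete. The complex $\Sigma(\Lambda_v)$ is the order complex of the proper non-empty sets of legs, which is an $(n-2)$-sphere. So the cone attached along \eqref{join} is an $n$-ball $B$, with $p_0$ in its interior. Near $p_0$, coordinates on $B$ are given by $\ell(e_1)$ and by the signed positions $\theta_2,\dots,\theta_n$ of the legs on the circle, measured from $\theta_1=0$. In these coordinates,
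$$\tau_1=\ell(e_1),\qquad \tau_i=\frac{\theta_i}{1+\max_j\theta_j-\min_j\theta_j}\quad(i\geq2).$$
Thus $\tau|_B$ is a local homeomorphism at $p_0$.

Let $M'\subset M$ be the subcomplexes of $|P_K|$ just before and just after the step that adds $B$. The interior of $B$ is open in $M$. By Proposition \ref{degree}, $H_{n-1}(M',|L_K|)=0$. So the class of $B$ in $H_n(M,M')$ comes from some $z\in H_n(M,|L_K|)$. The value of $\omega$ on the image of $z$ is the local degree of $\tau|_B$ at $p_0$, which is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detailed}]
(i) Let $\Phi'$ be the subgroup generated by $\Aut(F_n)$ and $G^n$. It contains every $D_K$. The translates of $|X_0|$ cover the connected complex $|X|$, and by Lemma \ref{action} two translates $\varphi|X_0|$ and $\psi|X_0|$ can meet only if $\varphi\Phi'=\psi\Phi'$. Hence $\Phi'=\Phi$.

Now let $n\geq3$, and let $\widetilde\Phi$ be the quotient of $\Aut(F_n)*G^n$ in the statement. Its relations hold in $\Phi$, so there is an epimorphism $\eta:\widetilde\Phi\to\Phi$. We show that $\eta$ is injective by the usual covering argument (compare \cite{B1}).

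For $K=\beta K_{\mathcal P}$ with $\beta\in\Aut(F_n)$, let $\widetilde D_K\subset\widetilde\Phi$ be the conjugate by $\beta$ of the subgroup $D_{K_{\mathcal P}}$ of $G^n$. It maps isomorphically onto $D_K$. It depends only on the decomposition $H_1*\cdots*H_m$ given by $K$. Indeed, two bases adapted to this decomposition differ by signed permutations and by Nielsen automorphisms within the factors. By the relations, the former permute the coordinates of $G^n$, and the latter commute with $D_{K_{\mathcal P}}$. It follows that $\widetilde D_{\alpha K}=\alpha\widetilde D_K\alpha^{-1}$ for $\alpha\in\Aut(F_n)$, and that $\widetilde D_K\subset\widetilde D_{K'}$ for $K'\leq K$.

Let $\widetilde X$ be the complex obtained from $\widetilde\Phi\times|X_0|$ by the identifications
$$(\gamma\alpha\delta,\sigma)\sim(\gamma,\alpha\sigma),$$
where $\sigma$ is a simplex with largest vertex $K$, $\alpha\in\Aut(F_n)$ and $\delta\in\widetilde D_K$. By the previous paragraph, this is an equivalence relation compatible with taking faces. Map $\widetilde X$ onto $|X|$ by $(\gamma,\sigma)\mapsto\eta(\gamma)\sigma$. By Lemma \ref{action}, $\ker\eta$ is transitive on the simplices above any given simplex. It acts freely on them, because $\eta(\alpha\delta)=1$ forces $\alpha=1$ and then $\delta=1$. So $\widetilde X\to|X|$ is a covering with group $\ker\eta$.

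The poset $X_0$ is connected. Indeed, $K_0\leq K_{\mathcal P}$ for all $\mathcal P$, the signed permutations fix $K_0$, and $K_0$ and $\nu K_0$ have a common upper bound with a block $\{1,x_1,x_1x_2\}$. In $\widetilde X$, the copy of $|X_0|$ indexed by $\gamma$ meets those indexed by $\gamma\alpha$ and by $\gamma\delta_i(g)$. So $\widetilde X$ is connected. Since $|X|$ is simply connected by Proposition \ref{conn}, we get $\ker\eta=1$.

(ii) A group is of type $\tF_m$ if it acts on an $(m-1)$-connected complex with finitely many orbits of cells and with stabilizers of type $\tF_m$ (see \cite{B2}, Propositions 1.1 and 3.1). We apply this to $|X|$, using Proposition \ref{conn} and Lemma \ref{action}.

(iii) Suppose that $\Phi$ is of type $\FP_n$. By Proposition \ref{conn}, there is an exact sequence of $\Z\Phi$-modules
$$0\to H_{n-1}(X)\to C_{n-1}(X)\to\cdots\to C_0(X)\to\Z\to0,$$
and each $C_i(X)$ is of type $\FP_{n-1}$ by Lemma \ref{action}. The kernel of an epimorphism from a module of type $\FP_{k-1}$ to a module of type $\FP_k$ is of type $\FP_{k-1}$ (see \cite{Bi}, Proposition 1.4). Applying this $n$ times, we find that the module
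$$H_{n-1}(X)\cong H_{n-1}(Y)\cong H_n(S,Y)$$
is finitely generated.

Represent a finite generating set of $H_n(S,Y)$ by relative cycles. These involve finitely many graphs. The embedded circles avoiding $*$ in these graphs, taken with both orientations, are sent by $\pi$ to a finite set of conjugacy classes of $G$. Translating the graphs by $\Phi$ does not change this set, because $\pi\varphi=\pi$. Choose $g\in G$ outside these classes. Then all the translates lie in $S^{x_1g}$, so the map $H_n(S,Y)\to H_n(S,S^{x_1g})$ is zero. However, the automorphism $x_1\mapsto x_1g$ of $A$ preserves $Y$ and sends $S^{x_1}$ to $S^{x_1g}$. This contradicts Proposition \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Identify $G^n$ with the set of homomorphisms $A\to G$ that are the identity on $G$, and let $\varphi\in\Phi$ act on it by precomposition with $\varphi^{-1}$. The elementary Nielsen automorphisms and the $\delta_i(g)$ act as the Andrews--Curtis moves. By Theorem \ref{detailed}(i), we obtain an epimorphism $\Phi\to FAC_n(G)$.

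Gilman and Myasnikov prove in \cite{GM} that, for $G$ non-elementary, torsion-free and hyperbolic, no non-trivial element of $G*F_n$ is killed by all these homomorphisms. Hence $\Phi\cong FAC_n(G)$. They also prove that the restriction map $FAC_n(G)\to AC_n(G)$ is an isomorphism (see also \cite{R} for $G=F_n$). Such a group $G$ has a finite classifying space and infinitely many conjugacy classes, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Some hypothesis on the conjugacy classes is needed in Theorem \ref{main}. If $G$ is finite, then $\Phi_n(G)$ acts on $|S|$ cocompactly with finite stabilizers, so it is of type $\tF_m$ for every $m$.
\end{remark}

\end{document}
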